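\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tn}{\widetilde\nabla}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Asymptotic Behavior of Focusing Schr\"odinger Equations\\ below the Long-Range Threshold}
\author{Claude}
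\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing Schr\"odinger equation on $\RR^d$ with the nonlinearity $|u|^{2\sigma}u$, $0<\sigma<1/d$. At the endpoint $\sigma=1/d$, $d\le3$, small localized solutions are known to decay like free waves. We show that this is false for every smaller power, in every dimension and for every polynomial weight. For Baire generic data in any polynomially weighted $L^2$ space, the linear decay rate fails in all $L^q$ with $q>2$. Moreover, no ball of any weighted Sobolev space admits a uniform decay estimate at that rate.

Analytic data behave differently. We exhibit a set of data, open in an analytic topology, with sharp decay and modified scattering. This part uses an amplitude--phase gauge and a decreasing radius of analyticity. We then superpose on these solutions a cascade of ripples whose limiting density resembles a Riesz product. A linearized pseudoconformal identity corrects the cascade to an exact solution with only a polynomial loss.
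\end{abstract}

\section{Introduction}
This paper is concerned with the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_tu=-\frac12\Delta u-|u|^{2\sigma}u,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $u:\RR\times\RR^d\to\mathbb C$ and $d\ge1$. Throughout, we assume
\[
\gamma:=d\sigma\in(0,1).
\]

The Cauchy problem presents no difficulty. The power is mass-subcritical, so each $u_0\in L^2$ gives a global solution \cite{Tsutsumi}. What is not understood is how solutions disperse, even small ones. Along a free wave the potential $|u|^{2\sigma}$ has size $t^{-\gamma}$, and its time integral grows like a power of $t$.

\subsection{Dispersive decay and the long-range threshold}
We use the norms
\[
\|f\|_{H^{0,N}}=\|\langle x\rangle^Nf\|_{L^2},\qquad
\|f\|_{\Sigma^N}=\sum_{|\alpha|+|\beta|\le N}\|x^\alpha\partial^\beta f\|_{L^2},
\]
and the Fr\'echet space $H^{0,\infty}=\bigcap_NH^{0,N}$. For a solution $u$ and $2\le q\le\infty$, put
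\[
D_q(t)=t^{d(1/2-1/q)}\|u(t)\|_{L^q}.
\]
We say that $u$ decays at the \emph{linear rate} in $L^q$ if $D_q$ is bounded for large $t$.

The exponent $\sigma=1/d$ is the long-range threshold: at and below it, nontrivial solutions are not asymptotically free \cite{Barab,Cazenave}. At the threshold, modified wave operators were constructed in \cite{Ozawa,GO}. For $d\le3$ and either sign of the nonlinearity, Hayashi and Naumkin \cite{HN} proved that small weighted Sobolev data of size $\varepsilon$ satisfy
\begin{equation}\label{eq:HN}
\|u(t)\|_{L^\infty}\lesssim\varepsilon t^{-d/2}
\end{equation}
and scatter after a logarithmic phase correction. Other proofs in one dimension are given in \cite{LS,KP,IT}, the last of which needs only $u_0\in H^{0,1}$. Cazenave and Naumkin \cite{CN} treated a class of nowhere vanishing data in all dimensions.

\subsection{The focusing equation below the threshold}
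For $\sigma<1/d$, recent progress concerns the final-state problem. Shen and Wu \cite{SW} constructed modified wave operators in the whole range and for both signs, for analytic and nowhere vanishing final data. Kawamoto and Mizutani \cite{KM} allow a wider class of final data for the one-dimensional defocusing equation, in part of the range. This leaves the question whether small localized \emph{initial} data for \eqref{eq:NLS} decay at the linear rate.

One obstruction is classical. If $e^{it}Q$ is a soliton and $Q_\lambda=\lambda^{1/\sigma}Q(\lambda\,\cdot)$, then $\|Q_\lambda\|_{\Sigma^N}\approx\lambda^{1/\sigma-d/2-N}$ as $\lambda\to0$. This gives small nondecaying solutions when $N<1/\sigma-d/2$, but says nothing about stronger weights. For instance, it says nothing about $\Sigma^1$ when $d=1$ and $2/3\le\sigma<1$. The recent counterexamples to modified scattering for scattering-critical equations \cite{Chen,PX} also use weakly localized data. To our knowledge, the question was open for $N\ge1/\sigma-d/2$. We answer it in the negative for all $N$.

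\subsection{Analytic framework and ellipticity}
Our starting point is the work of Yang and You \cite{YY} on the one-dimensional Hartree equation with the soft Coulomb potential. They pass to the variable $v=x/t$ and move the nonintegrable potential into a phase. The resulting system loses derivatives, but only through terms with time-integrable coefficients. A decreasing radius of analyticity absorbs the loss and stays positive. This strategy goes back to \cite{HKN,GV}.

For \eqref{eq:NLS} the loss reflects a real instability. Write the transformed solution as $e^{r+i\varphi}$. For long waves, the principal part of the linearized equations is
\[
\partial_t\widetilde r+\frac1{2t^2}\Delta\widetilde\varphi=0,\qquad
\partial_t\widetilde\varphi=2\sigma t^{-\gamma}e^{2\sigma r}\,\widetilde r .
\]
This system is elliptic in $(t,v)$. Formally, a mode of frequency $\xi$ grows at a rate comparable to $|\xi|t^{-1-\gamma/2}$ once $t^{1-\gamma/2}\gtrsim|\xi|$. The rate is integrable in time, which suggests stability in analytic norms. However, the total amplification exceeds every power of $|\xi|$. A perturbation that is negligible in Sobolev norms may therefore grow to a fixed size and then freeze into the profile. We make both effects rigorous.

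\subsection{Main results}
The first theorem provides the dispersing solutions.

\begin{theorem}\label{thm:analytic}
Let $n\ge d/\sigma$ be an integer, $0<z<1$, and $M>0$. There is $t_*\ge1$ with the following property. Let $t_0\ge t_*$ and $0<\varepsilon\le1$, and let
\begin{equation}\label{eq:data}
u_0(x)=\varepsilon\,t_0^{-d/2}e^{i|x|^2/(2t_0)}\langle x/t_0\rangle^{-n}e^{a_0(x/t_0)},
\qquad \int e^{z|\xi|}\langle\xi\rangle|\widehat{a_0}(\xi)|\,d\xi\le M .
\end{equation}
Then there are a smooth function $W$ with $|W(v)|\approx\varepsilon\langle v\rangle^{-n}$ and a real phase $\Phi$ with $\partial_t\Phi=t^{-\gamma}|W|^{2\sigma}+O(t^{-2\gamma})$ such that
\begin{equation}\label{eq:asymp}
u(t-t_0,x)=t^{-d/2}e^{i|x|^2/(2t)+i\Phi(t,x/t)}\,W(x/t)\bigl(1+O(t^{-\gamma})\bigr)
\end{equation}
uniformly for $t\ge t_0$ and $x\in\RR^d$. In particular, $u$ decays at exactly the linear rate in every $L^q$, $2\le q\le\infty$.
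\end{theorem}

The second theorem is the main result.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<\sigma<1/d$.
\begin{enumerate}
\item[(i)] Let $u_0=0$, or let $u_0$ be as in Theorem \ref{thm:analytic}. For every $N\in\mathbb N$, $q\in(2,\infty]$, and $\eta,K>0$, there are $g\in C_c^\infty(\RR^d)$ with $\|g\|_{\Sigma^N}\le\eta$ and $T\ge K$ such that the solution with datum $u_0+g$ satisfies
\[
D_q(t)>K\qquad\text{for all }t\in[T,2T].
\]
\item[(ii)] Let $N\in\{1,2,\dots,\infty\}$. For all $u_0$ in a dense $G_\delta$ subset of $H^{0,N}$,
\[
\limsup_{t\to\infty}D_q(t)=\infty\quad(2<q\le\infty),\qquad
\lim_{t\to\infty}D_q(t)=\infty\quad(2\sigma+2\le q\le\infty).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By (i), no estimate $\|u(t)\|_{L^\infty}\le Ct^{-d/2}$ holds uniformly on a neighborhood of zero in any $\Sigma^N$. In view of \eqref{eq:HN}, the condition $\sigma<1/d$ is sharp for $d\le3$.
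\item By (ii), generic small data admit no asymptotic formula of the type \eqref{eq:asymp} in $L^q$, $q>2$, with a profile in $L^q$, whatever the phase.
\item Every solution in Theorem \ref{thm:analytic} is unstable under perturbations that are small in the Schwartz topology.
\item We obtain no rate of growth for $D_q$. We also do not exclude modified scattering in $L^2$ with a rough profile. The proof of (ii) uses Galilean boosts, so it does not give genericity in $\Sigma^N$.
\end{enumerate}
\end{remark}

\subsection{Idea of proof}
For Theorem \ref{thm:analytic} we apply the method of \cite{YY} to the logarithm of the transformed solution, with the Hamilton--Jacobi gauge of \cite{HKN,GV}. The use of nonvanishing data to handle a nonsmooth power comes from \cite{CN}. Logarithmic variables and analytic Wiener norms are also used in \cite{SW}.

The proof of Theorem \ref{thm:main} has three steps. First, we solve the elliptic limit system on a periodic cell, in the manner of Duchon and Robert \cite{DR}. The solution is a ripple that emerges from zero and freezes at a small fixed amplitude. It conserves mass, so it multiplies the mean of $|W|^q$ by a factor $\Theta_q>1$. Starting from a solution of Theorem \ref{thm:analytic}, we insert such ripples at widely separated scales, as in a Riesz product \cite{Zygmund}. Each insertion is an analytic WKB expansion; compare \cite{Gerard}. The factors $\Theta_q$ accumulate. The velocity gradients do not, because different ripples move at different times.

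Second, we remove the error of the expansion. The Cauchy problem is unsuitable for this, since it amplifies errors faster than any power of $t$. But we are free to adjust the initial datum, so any right inverse of the linearized operator will do. Because the velocity gradients are small, the flow still expands everywhere. The linearized energy is indefinite, but expansion makes a weighted version of it decrease at a coercive rate. Duality then gives a right inverse with polynomial loss. This is the multiplier method of Friedrichs and Morawetz for equations of mixed type \cite{Friedrichs,Morawetz}, with the multiplier suggested by the pseudoconformal law.

Third, we attach a small unstable datum to an arbitrary one by a large Galilean boost and apply Baire's theorem. Category arguments were used in a similar way for the growth of Sobolev norms in \cite{Hani}.

\subsection{Future directions}
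The formal amplification of the frequency $\xi$ is $\exp(C|\xi|^{(2-2\gamma)/(2-\gamma)})$. This suggests that the transition between our two theorems occurs at the Gevrey index $(2-\gamma)/(2-2\gamma)$. It would also be interesting to know whether small, strongly localized data can produce solitons. We prove neither statement.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the transformations and function spaces. Theorem \ref{thm:analytic} is proved in Section \ref{sec:analytic}. The approximate solutions are built in Section \ref{sec:approx} and corrected in Section \ref{sec:exact}. Section \ref{sec:failure} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Cauchy theory}
The dot product of complex vectors is bilinear, and matrices carry the operator norm. Let $p=2\sigma+2$ and $S(I)=L^{2p/\gamma}(I;L^p)$, and let $S'(I)$ be the dual space.

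For $u_0\in L^2$, equation \eqref{eq:NLS} has a unique solution in $C(\RR;L^2)$ that belongs to $S(I)$ for all bounded $I$. It conserves mass, and $\|u\|_{S([0,T])}\le C(T,\|u_0\|_{L^2})$; see \cite{Tsutsumi} and \cite[Section 4.6]{Cazenave}. Suppose that $\widetilde u\in C([0,T];L^2)\cap S([0,T])$ solves the equation up to an error $e$. Then
\begin{equation}\label{eq:stab}
\|u-\widetilde u\|_{L^\infty([0,T];L^2)}\le C\bigl(\|u(0)-\widetilde u(0)\|_{L^2}+\|e\|_{S'([0,T])}\bigr),
\end{equation}
where $C$ depends only on $T$ and on bounds for $\|u\|_S$ and $\|\widetilde u\|_S$. This follows by subdividing $[0,T]$ and using the Strichartz estimates with
\[
\bigl\||u|^{2\sigma}u-|\widetilde u|^{2\sigma}\widetilde u\bigr\|_{S'(I)}
\lesssim|I|^{1-\gamma/2}\bigl(\|u\|_{S(I)}+\|\widetilde u\|_{S(I)}\bigr)^{2\sigma}\|u-\widetilde u\|_{S(I)}.
\]

For $u_0\in\Sigma^1$ and $t>0$, set
\[
E_1(t)=\frac1{2t^2}\|(x+it\nabla)u(t)\|_{L^2}^2,\qquad E_2(t)=\frac1{\sigma+1}\|u(t)\|_{L^p}^p .
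\]
The pseudoconformal law \cite[Section 7.2]{Cazenave} states that
\begin{equation}\label{eq:pc}
t^2(E_1-E_2)(t)=\frac12\|xu_0\|_{L^2}^2-(2-\gamma)\int_0^t\tau E_2(\tau)\,d\tau .
\end{equation}

\subsection{Pseudoconformal transformation}
Given $t_0\ge1$, define $b$ on $[t_0,\infty)\times\RR^d$ by
\begin{equation}\label{eq:transform}
u(t-t_0,x)=t^{-d/2}e^{i|x|^2/(2t)}b(t,x/t).
\end{equation}
Then \eqref{eq:NLS} becomes
\begin{equation}\label{eq:b}
\partial_tb-\frac i{2t^2}\Delta b-it^{-\gamma}|b|^{2\sigma}b=0 .
\end{equation}
If $b=e^\psi$ with $\psi=r+i\varphi$, the left side equals $e^\psi\cE[\psi]$, where
\begin{equation}\label{eq:res}
\begin{aligned}
\Re\cE[\psi]&=\partial_tr+t^{-2}\bigl(\nabla\varphi\cdot\nabla r+\tfrac12\Delta\varphi\bigr),\\
\Im\cE[\psi]&=\partial_t\varphi+\tfrac12t^{-2}\bigl(|\nabla\varphi|^2-\Delta r-|\nabla r|^2\bigr)-t^{-\gamma}e^{2\sigma r}.
\end{aligned}
\end{equation}
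The linear part of \eqref{eq:b} has the propagator $\mathsf U(t,\tau)=\exp\bigl(\frac i2(\tau^{-1}-t^{-1})\Delta\bigr)$. It is bounded on each $\Sigma^k$, uniformly for $t,\tau\ge1$.

\subsection{Analytic function spaces}
Let $\lambda(t)=\frac z2\bigl(1+(t_0/t)^{\gamma/2}\bigr)$, which decreases from $z$ to $z/2$. For $k\ge0$ and functions of $(t,v)$, we set
\[
\|f\|_{\cX^k}=\int_{\RR^d}\langle\xi\rangle^k\sup_{t\ge t_0}e^{\lambda(t)|\xi|}|\widehat f(t,\xi)|\,d\xi .
\]
For real functions $f(c,\theta)=\sum_{m\in\mathbb Z}f_m(c)e^{im\theta}$, $c>0$, we set
\[
\|f\|_{\cY^{z,k}}=\sum_{m}\langle m\rangle^k\sup_{c>0}e^{z(|m|+c)}|f_m(c)| .
\]
The Fourier coefficients are required to be continuous in $t$ and in $c$, respectively.

\begin{lemma}\label{lem:spaces}
The spaces $\cX^k$ and $\cY^{z,k}$ are algebras, with constants depending only on $k$ and $d$. If $\mathsf m(t,\tau)$ is a Fourier multiplier with a continuous symbol bounded by one, then
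\[
\Bigl\|\int_{t_0}^t\mathsf m(t,\tau)\,\tau^{-1-\gamma/2}f(\tau)\,d\tau\Bigr\|_{\cX^{k+1}}\le C_{z,\gamma}\,t_0^{-\gamma/2}\|f\|_{\cX^k}.
\]
\end{lemma}

\begin{proof}
The weights are submultiplicative up to a constant, which gives the first claim. For the second, write $\tau^{-1-\gamma/2}=-\frac4{z\gamma}t_0^{-\gamma/2}\lambda'(\tau)$ and use
\[
\int_{t_0}^t-\lambda'(\tau)\,e^{-(\lambda(\tau)-\lambda(t))|\xi|}\,d\tau\le\min\{z/2,|\xi|^{-1}\}.\qedhere
\]
\end{proof}

\section{Modified scattering for analytic data}\label{sec:analytic}
Let $r_*=\log\varepsilon-n\log\langle v\rangle$, so that \eqref{eq:data} reads $b(t_0)=e^{r_*+a_0}$.

\begin{proposition}\label{prop:background}
Under the hypotheses of Theorem \ref{thm:analytic}, there is a solution $\psi^0=r^0+i\varphi^0=r_*+a+i\Phi$ of $\cE[\psi^0]=0$ on $[t_0,\infty)\times\RR^d$, with $\Phi$ real, $\Phi(t_0)=0$, and $a(t_0)=a_0$. There is a function $a_\infty(v)$, bounded with all its derivatives, such that
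\begin{equation}\label{eq:background}
|(t\partial_t)^j\partial_v^\alpha(a-a_\infty)|\lesssim t^{-\gamma},\qquad
|(t\partial_t)^j\partial_v^\alpha\Phi|\lesssim t^{1-\gamma}
\end{equation}
for all $j$ and $\alpha$. The constants do not depend on $t_0$ or $\varepsilon$. Moreover, $|\nabla^2\varphi^0|\le t/8$.
\end{proposition}

\begin{proof}
Put $A=r_*+a$ and impose the gauge
\begin{equation}\label{eq:gauge}
\partial_t\Phi+\frac{|\nabla\Phi|^2}{2t^2}=t^{-\gamma}e^{2\sigma\Re A}.
\end{equation}
Then $\cE[\psi^0]=0$ is equivalent to
\begin{equation}\label{eq:a}
\partial_ta=\frac i{2t^2}(\Delta A+\nabla A\cdot\nabla A)-\frac1{t^2}\Bigl(\nabla\Phi\cdot\nabla A+\frac12\Delta\Phi\Bigr).
\end{equation}
With $\Phi=t^{1-\gamma/2}h$, these equations take the form
\begin{align*}
a(t)&=\mathsf U(t,t_0)a_0+\int_{t_0}^t\mathsf U(t,\tau)\tau^{-1-\gamma/2}F_1(\tau)\,d\tau,\\
h(t)&=\int_{t_0}^t(\tau/t)^{1-\gamma/2}\tau^{-1-\gamma/2}F_2(\tau)\,d\tau,
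\end{align*}
where
\begin{align*}
F_1&=\tfrac i2t^{-1+\gamma/2}(\Delta r_*+\nabla A\cdot\nabla A)-\nabla h\cdot\nabla A-\tfrac12\Delta h,\\
F_2&=e^{2\sigma r_*}e^{2\sigma\Re a}-\tfrac12|\nabla h|^2 .
\end{align*}
The Fourier transforms of $\langle v\rangle^{-2\sigma n}$ and $v\langle v\rangle^{-2}$ are multiples of a Bessel kernel and of the gradient of a Bessel kernel. They are locally integrable and are $O(|\xi|^Ce^{-|\xi|})$ at infinity. Since $z<1$, the functions $e^{2\sigma r_*}$ and $\nabla r_*$ are bounded in $\cX^1$, uniformly in $t_0$ and $\varepsilon$.

By Lemma \ref{lem:spaces}, the map $(a,h)\mapsto(F_1,F_2)$ is bounded and Lipschitz from the ball of radius $M+1$ in $\cX^1\times\cX^2$, with $h$ real, into $\cX^0\times\cX^1$. The time integrals recover the lost derivative with a factor $O(t_0^{-\gamma/2})$. For large $t_*$ we obtain a contraction of this ball.

Since $\lambda\ge z/2$, all $v$-derivatives of $a$, $h$, and $F_2$ are bounded. From $\partial_t\Phi=t^{-\gamma}F_2$ we get $\partial_v^\alpha\Phi=O(t^{1-\gamma})$. Then \eqref{eq:a} gives $\partial_t\partial_v^\alpha a=O(t^{-1-\gamma})$. This proves \eqref{eq:background} for $j=0$. The cases $j\ge1$ follow by induction from \eqref{eq:gauge} and \eqref{eq:a}. Finally, $|\nabla^2\varphi^0|\lesssim t^{1-\gamma}$, and this is at most $t/8$ after increasing $t_*$.
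\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
The function $b=e^{\psi^0}$ is continuous in time with values in $L^2\cap L^\infty$. Hence \eqref{eq:transform} defines the unique solution with datum \eqref{eq:data}. Put $W=e^{r_*+a_\infty}$. The assertions follow from \eqref{eq:background} and \eqref{eq:gauge}.
\end{proof}

\section{Approximate solutions}\label{sec:approx}
We fix $t_0$ and $\psi^0$ as in Proposition \ref{prop:background}. The approximate solutions depend on a large parameter $L$, their finest frequency scale.

\begin{definition}\label{def:adm}
A family of smooth functions $\psi=r+i\varphi$ on $[t_0,\infty)\times\RR^d$, indexed by all large $L$, is \emph{admissible of order $J$} if the following hold, with constants independent of $L$.
\begin{enumerate}
\item[(A1)] $\psi=\psi^0$ for $|v|\ge2$, and also for $t=t_0$.
\item[(A2)] There are functions $r_\infty(v)$ such that, for every $Z=(t\partial_t)^j(L^{-1}\partial_v)^\alpha$,
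\[
|Z(r-r^0)|\lesssim1,\qquad|Z(r-r_\infty)|\lesssim Lt^{-\gamma/2},\qquad|Z\varphi|\lesssim t^{1-\gamma}.
\]
\item[(A3)] $\limsup_{L\to\infty}\sup_{t,v}t^{-1}|\nabla^2\varphi|\le1/8$.
\item[(A4)] $|(L^{-1}\partial_v)^\alpha\cE[\psi]|\lesssim L^{-J}$ for every $\alpha$.
\end{enumerate}
For $2<q<\infty$ we write $I_q[\psi]=\liminf_{L\to\infty}\int_{|v|\le1}e^{qr_\infty}\,dv$.
\end{definition}

The constant family $\psi^0$ is admissible of every order, and $I_q[\psi^0]>0$. The aim of this section is the following statement.

\begin{proposition}\label{prop:step}
For $2<q<\infty$ there is $\Theta_q>1$, depending only on $q,d,\sigma$, with the following property. If $\psi$ is admissible of order $2J$, then there is a family $\psi^+$, admissible of order $J$, with $I_q[\psi^+]\ge\Theta_qI_q[\psi]$.
\end{proposition}

\subsection{The periodic ripple}
Let $\kappa=2/\gamma-1>1$. For $X=(R,H)$ depending on $(c,\theta)$, define
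\[
\cN_0(X)=\Bigl(R_c-\tfrac12H_{\theta\theta}-H_\theta R_\theta,\ \ H_c-\frac\kappa cH-\tfrac12H_\theta^2+\frac{e^{2\sigma R}-1}\sigma\Bigr).
\]
The variable $c$ will be a multiple of $t^{-\gamma/2}$, so $c=0$ corresponds to $t=\infty$. Write $\cN_0=\cN_{\rm lin}+\mathcal Q$, where
\[
\cN_{\rm lin}X=\bigl(R_c-\tfrac12H_{\theta\theta},\ H_c-\kappa H/c+2R\bigr).
\]
Set $\mathbf X^z=\cY^{z,1}\times\cY^{z,2}$ and $\mathbf Y^z=\cY^{z,0}\times\cY^{z,1}$. By Lemma \ref{lem:spaces}, $\mathcal Q:\mathbf X^z\to\mathbf Y^z$ is analytic and vanishes to second order at zero.

Let $\omega(y)$ be the multiple of $y^{1/\gamma}K_{1/\gamma}(y)$ with $\omega(0)=1$, where $K_{1/\gamma}$ is the modified Bessel function. It solves $\omega''-\kappa\omega'/y=\omega$. The function $\mu=-\omega'/\omega=K_{1/\gamma-1}/K_{1/\gamma}$ is positive and bounded on $(0,\infty)$, and it tends to $1$ at infinity. Thus
\begin{equation}\label{eq:omega}
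\inf_{y>0}\Bigl(\frac\kappa y+\mu(y)\Bigr)>0,\qquad
\frac{\omega(y)}{\omega(y')}\lesssim e^{-3(y-y')/4}\quad(y\ge y'\ge0).
\end{equation}

\begin{lemma}\label{lem:R0}
The operator $\cN_{\rm lin}$ has a right inverse $\cR_0$ that is bounded from $\mathbf Y^z$ to $\mathbf X^z$, uniformly for $z\in[1/4,1/2]$.
\end{lemma}

\begin{proof}
We solve $\cN_{\rm lin}X=(g_1,g_2)$ mode by mode and omit the index $m$. For $m=0$ take
\[
R=-\int_c^\infty g_1(y)\,dy,\qquad H=-\int_c^\infty(c/y)^\kappa g_2(y)\,dy .
\]
For $m\ne0$, put $y=|m|c$, $P=-|m|H/2$, $f_1=g_1/|m|$, and $f_2=-g_2/2$. The system becomes
\[
R'=P+f_1,\qquad P'=\kappa P/y+R+f_2 .
\]
In terms of $Q=P+\mu R$ it is triangular:
\[
Q'=(\kappa/y+\mu)Q+f_2+\mu f_1,\qquad R'=-\mu R+Q+f_1 .
\]
We integrate the first equation from $y=\infty$ and the second from $y=0$. By \eqref{eq:omega},
\[
\sup_ye^{z'y}(|R|+|P|)\lesssim\sup_ye^{z'y}(|f_1|+|f_2|)
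\]
uniformly for $0\le z'\le1/2$. Take $z'=z/|m|$, multiply by $|m|e^{z|m|}$, and sum over $m$.
\end{proof}

The pair $X_*=(\omega(c)\cos\theta,-2\omega'(c)\cos\theta)$ belongs to $\mathbf X^{1/2}$ and solves $\cN_{\rm lin}X_*=0$. We apply the implicit function theorem to $X=\nu X_*-\cR_0\mathcal Q(X)$. It gives an analytic curve
\[
X^\nu=(R^\nu,H^\nu)=\nu X_*+O(\nu^2)\in\mathbf X^{1/2},\qquad\cN_0(X^\nu)=0 .
\]
Fix $\nu_0>0$, depending only on $d$ and $\sigma$, so small that for $0\le\nu\le\nu_0$ and $z\in[1/4,1/2]$,
\begin{equation}\label{eq:nu}
\|\mathcal Q'(X^\nu)\cR_0\|_{\mathbf Y^z\to\mathbf Y^z}\le\frac12,\qquad\sup_{c,\theta}c\,|H^\nu_{\theta\theta}|\le\frac18 .
\end{equation}
Since $R^\nu_c$ is bounded, $R^\nu$ has a limit at $c=0$, which equals $\nu\cos\theta+O(\nu^2)$. We may therefore also assume that $R^{\nu_0}(0,\cdot)$ is not constant.

The first equation of $\cN_0(X^\nu)=0$ says that $\partial_ce^{2R^\nu}=\partial_\theta(e^{2R^\nu}H^\nu_\theta)$. Letting $c\to\infty$, we see that $e^{2R^\nu}$ has mean one in $\theta$ for every $c$. The strict Jensen inequality gives
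\begin{equation}\label{eq:Theta}
\Theta_q:=\frac1{2\pi}\int_0^{2\pi}e^{qR^{\nu_0}(0,\theta)}\,d\theta>1\qquad(q>2).
\end{equation}

We next let the ripple depend on the slow variable $v$. Let $\cF$ be the set of families $f(c,\theta,v)$ of smooth functions, indexed by $L$ and vanishing for $|v|\ge2$, with the following property. For some $z\in(1/4,1/2]$, every derivative $(c\partial_c)^j(L^{-1}\partial_v)^\alpha f$ is bounded in $\cY^{z,0}$, uniformly in $v$ and $L$.

The set $\cF$ is an algebra and is preserved by $f\mapsto e^f-1$. An arbitrarily small decrease of $z$ absorbs all powers of $|m|$ and $\langle c\rangle$. Hence $\cF$ is also preserved by $\partial_\theta$, and by multiplication by functions of $(c,v)$ whose derivatives of the above type are $O(\langle c\rangle^C)$. Put
\[
\cU=\{(R,H):\ R,\ R_c,\ H/c\in\cF\}.
\]
Fix $\chi\in C_c^\infty(\{|v|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for $|v|\le1$, and let $X_0=X^{\nu_0\chi(v)}$.

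\begin{lemma}\label{lem:R}
We have $X_0\in\cU$, and $\cN_0'(X_0)$ has a linear right inverse $\cR:\cF^2\to\cU$.
\end{lemma}

\begin{proof}
Let $\cR=\cR_0(1+\mathcal Q'(X_0)\cR_0)^{-1}$. By \eqref{eq:nu} it is bounded from $\mathbf Y^z$ to $\mathbf X^z$. It is smooth in $v$ and independent of $L$. Thus, for $g\in\cF^2$, all derivatives $(L^{-1}\partial_v)^\alpha$ of $(R,H)=\cR g$ are bounded in $\mathbf X^z$ for some $z>1/4$.

The equations have the form $R_c=\widetilde g_1$ and $H_c-\kappa H/c=\widetilde g_2$. Here $\widetilde g$ involves only $g$, $X_0$, $R$, $H$, and their $\theta$-derivatives. The second equation gives
\[
\frac{H(c)}c=-\int_1^\infty y^{-\kappa}\,\widetilde g_2(cy)\,dy .
\]
Since $\kappa>1$, this integral operator is bounded on $\cY^{z',0}$, and it commutes with $c\partial_c$.

Suppose that the required bounds hold for $R$ and $H$ with up to $j$ derivatives $c\partial_c$, for all $z'<z$. Then they hold for $\widetilde g$, and so for $R_c$, $H/c$, and $H_c$. Hence they hold for $R$ and $H$ with $j+1$ derivatives. This induction applies first to $X_0$ itself, using $\cN_0(X_0)=0$, and then to $\cR g$.
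\end{proof}

\subsection{Adding one scale}
\begin{proof}[Proof of Proposition \ref{prop:step}]
\emph{Step 1: the ansatz.} Let $\ell=L^{-2}$. The new family will be indexed by $\ell^{-1}$. Set
\[
s(v)=\sqrt\sigma\,e^{\sigma r_\infty(v)},\qquad c=\frac{2s(v)}{\gamma\ell}\,t^{-\gamma/2},\qquad\theta=\frac{v_1}\ell .
\]
By (A2), on $|v|\le2$ the functions $s^{\pm1}$ and their derivatives $(L^{-1}\partial_v)^\alpha$ are bounded. In particular, $t^{-\gamma/2}\approx\ell c$ there. On functions of $(c,\theta,v)$, the operator $t\partial_t$ acts as $-\frac\gamma2c\partial_c$, and $\ell\nabla$ acts as
\[
\tn=e_1\partial_\theta+\ell\nabla_v+\ell(\nabla\log s)\,c\partial_c .
\]
Note that $\tn-e_1\partial_\theta$ maps $\cF$ into $L^{-1}\cF^d$.

Let $\vartheta(t)\in[0,1]$ be smooth, equal to $0$ for $t\le\frac32t_0$ and to $1$ for $t\ge2t_0$. For $X=(R,H)\in\cU$ define
\begin{equation}\label{eq:ansatz}
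\psi^+=\psi+\vartheta(t)\bigl(R+i\ell t^{1-\gamma/2}sH\bigr).
\end{equation}
For $t\ge2t_0$, substitution in \eqref{eq:res} gives
\begin{equation}\label{eq:newres}
\cE[\psi^+]=\cE[\psi]-\ell^{-1}s\,t^{-1-\gamma/2}\,\cN^{(1)}(X)-i\,s^2t^{-\gamma}\,\cN^{(2)}(X),
\end{equation}
where
\begin{align*}
\cN^{(1)}(X)&=R_c-s^{-1}\Bigl(\tfrac12\tn\cdot\tn(sH)+\bigl(\tn(sH)+\beta_1\bigr)\cdot\tn R+\beta_2\cdot\tn(sH)\Bigr),\\
\cN^{(2)}(X)&=H_c-\frac\kappa cH-s^{-2}\Bigl(\tfrac12\tn(sH)+\beta_1\Bigr)\cdot\tn(sH)+(1+\beta_3)\frac{e^{2\sigma R}-1}\sigma\\
&\quad+\beta_4\bigl(\tn\cdot\tn R+|\tn R|^2+2\beta_2\cdot\tn R\bigr),
\end{align*}
and
\[
\beta_1=\vartheta t^{-1+\gamma/2}\nabla\varphi,\quad\beta_2=\vartheta\ell\nabla r,\quad
\beta_3=\vartheta\bigl(e^{2\sigma(r-r_\infty)}-1\bigr),\quad\beta_4=\frac{t^{\gamma-2}}{2\ell^2s^2}.
\]
Thanks to the cutoff, these coefficients are functions of $(c,v)$ defined for all $c>0$. By (A2), on $|v|\le2$,
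\[
|\beta_1|+|\beta_3|\lesssim c/L,\qquad|\beta_2|\lesssim1/L,\qquad|\beta_4|\lesssim\ell^{2\kappa-2}c^{2\kappa}.
\]
The same bounds hold after applying $(c\partial_c)^j(L^{-1}\partial_v)^\alpha$. Let $\delta=\max\{L^{-1},\ell^{2\kappa-2}\}$, which is a negative power of $L$, and let $\cN=(\cN^{(1)},\cN^{(2)})$. For $X,Y\in\cU$ we obtain
\begin{equation}\label{eq:pert}
(\cN-\cN_0)(X)\in\delta\cF^2,\qquad(\cN-\cN_0)'(X)Y\in\delta\cF^2 .
\end{equation}

\emph{Step 2: the correctors.} Define $X_{j+1}=X_j-\cR\cN(X_j)$. We claim that
\[
X_j-X_0\in\delta\,\cU,\qquad\cN(X_j)\in\delta^{j+1}\cF^2 .
\]
For $j=0$ this follows from \eqref{eq:pert}. If it holds for $j$, then $Y=X_{j+1}-X_j\in\delta^{j+1}\cU$ by Lemma \ref{lem:R}. Since $\cN_0'(X_0)Y=-\cN(X_j)$,
\[
\cN(X_{j+1})=\int_0^1\bigl(\cN'(X_j+yY)-\cN_0'(X_0)\bigr)Y\,dy\in\delta^{j+2}\cF^2 .
\]
This proves the claim. We take $X=X_j$ in \eqref{eq:ansatz}, with $j$ fixed so that $\delta^{j+1}\le\ell^{J+1}$.

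\emph{Step 3: admissibility.} Property (A1) is clear. For $t\ge2t_0$, property (A4) follows from \eqref{eq:newres} and $L^{-2J}=\ell^J$. For $t\le2t_0$ we have $c\gtrsim\ell^{-1}$. There $\psi^+-\psi$ and its derivatives are exponentially small in $\ell^{-1}$, so (A4) holds again.

Put $r_\infty^+=r_\infty+R(0,v_1/\ell,v)$. Since $R_c\in\cF$, the difference $R-R|_{c=0}$ is $O(c)=O(\ell^{-1}t^{-\gamma/2})$. Since $H/c\in\cF$, the new phase $\ell t^{1-\gamma/2}sH$ is $O(t^{1-\gamma})$. Both bounds persist under $t\partial_t$ and $\ell\nabla$. This proves (A2).

For (A3), the new phase contributes to $t^{-1}\nabla^2\varphi^+$ the matrix
\[
\vartheta\,\frac{\gamma c}{2s}\,\tn\otimes\tn(sH)
=\vartheta\,\frac{\gamma c}2H^{\nu_0\chi(v)}_{\theta\theta}\,e_1\otimes e_1+O(\delta).
\]
By \eqref{eq:nu} its norm is at most $1/8+o(1)$, and it is $o(1)$ for $c\ge L^{1/2}$. The old contribution $t^{-1}\nabla^2\varphi$ also has norm at most $1/8+o(1)$. By (A2) it is $O(L^2t^{-\gamma})=O(c^2L^{-2})$ on $|v|\le2$, hence $o(1)$ for $c\le L^{1/2}$. At each point one of the two is $o(1)$, and (A3) follows.

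\emph{Step 4: the gain.} For $|v|\le1$ we have
\[
e^{qr_\infty^+}=e^{qr_\infty}e^{qR^{\nu_0}(0,v_1/\ell)}+O(\delta).
\]
By \eqref{eq:Theta}, the function $e^{qR^{\nu_0}(0,v_1/\ell)}-\Theta_q$ is $\ell\partial_{v_1}$ of a bounded function. Also, $e^{qr_\infty}$ is bounded and its gradient is $O(L)$. An integration by parts gives
\[
\int_{|v|\le1}e^{qr_\infty^+}\,dv=\Theta_q\int_{|v|\le1}e^{qr_\infty}\,dv+O(\ell L+\delta).
\]
Letting $L\to\infty$ finishes the proof.
\end{proof}

\section{Exact solutions}\label{sec:exact}
We now show that an admissible family of high order is close to exact solutions on a polynomially long interval. Let
\[
T=L^{3/\gamma},\qquad I=[t_0,3T].
\]

\begin{proposition}\label{prop:shadow}
Let $k\ge2(n+d)$ be even. There is $J=J(k,n,d,\sigma)$ with the following property. If $\psi$ is admissible of order $J$ and $L$ is large, then \eqref{eq:b} has a solution $b=e^\psi+w$ on $I$ with $w\in C(I;\Sigma^k)$ and $\sup_I\|w\|_{\Sigma^k}\le L^{-1}$.
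\end{proposition}

In this section, exponents denoted by $C$ depend only on $k,n,d,\sigma$. They do not depend on $J$ or on the family. Multiplicative constants may depend on the family, and we absorb them by taking $L$ large.

Write $B=e^\psi$ and $\cE=\cE[\psi]$. On $I\times\RR^d$, Definition \ref{def:adm} gives
\begin{equation}\label{eq:Bbounds}
|B|\approx\langle v\rangle^{-n},\qquad|\partial_v^\alpha\psi|\le L^C\quad(1\le|\alpha|\le k),\qquad|\nabla^2\varphi|\le t/5 .
\end{equation}
The error $\cE$ is supported in $|v|\le2$, and $\|\cE(t)\|_{C^k}\le L^{C-J}$. The linearization of \eqref{eq:b} at $B$ is the real-linear operator
\[
\cL=\partial_t-\frac i{2t^2}\Delta+\cV,\qquad
\cV w=-it^{-\gamma}|B|^{2\sigma}\bigl((\sigma+1)w+\sigma e^{2i\varphi}\overline w\bigr).
\]
Since $2\sigma n\ge2d$, the two coefficients of $\cV$ have norm at most $L^C$ in $H^k\cap W^{k,\infty}$. By a \emph{test function} we mean a smooth function of $t$, compactly supported in the interior of $I$, with values in the Schwartz class.

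\subsection{Energy estimates}
\begin{lemma}\label{lem:H1}
If $J$ is large, every test function satisfies $\|w\|_{L^2(I;H^1)}\le L^C\|\cL w\|_{L^2(I;H^1)}$.
\end{lemma}

\begin{proof}
Put $\zeta=w/B$ and
\[
\rho=|B|^2,\quad U=t^{-2}\nabla\varphi,\quad V=2\sigma t^{-\gamma}\rho^\sigma,\quad
\mathsf H=-\frac1{2t^2\rho}\operatorname{div}(\rho\nabla\,\cdot\,).
\]
A dot denotes $\partial_t+U\cdot\nabla$. A direct computation gives
\begin{equation}\label{eq:zeta}
\dot\zeta+i(\mathsf H\zeta-V\Re\zeta)=f,\qquad f:=B^{-1}\cL w-\cE\zeta .
\end{equation}
With $e=2\Re\cE$, the first line of \eqref{eq:res} reads $\partial_t\rho+\operatorname{div}(\rho U)=e\rho$. Hence
\[
\frac d{dt}\int\rho g=\int\rho(\dot g+eg),\qquad
\frac{\dot V}V=-\frac\gamma t+\sigma(e-\operatorname{div}U).
\]
By \eqref{eq:Bbounds}, $t|\nabla U|\le1/5$, and so $t\sigma|\operatorname{div}U|\le\gamma/5$. For large $J$ we also have $|e|\le1/(60T)$, and so $t|e|\le1/20$.

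Consider the nonnegative forms
\[
\mathcal K[\zeta]=\frac1{2t^2}\int\rho|\nabla\zeta|^2,\qquad\mathcal M[\zeta]=\int\rho V(\Re\zeta)^2 .
\]
Using $(\nabla\zeta)^{\displaystyle\cdot}=\nabla\dot\zeta-(\nabla U)\nabla\zeta$ and $\gamma<1$, we obtain
\begin{align*}
\mathcal K'&\le\frac1t\Bigl(-2+\frac25+\frac1{20}\Bigr)\mathcal K+2\Re\int\rho\,(\mathsf H\zeta)\,\overline{\dot\zeta},\\
\mathcal M'&\ge-\frac1t\Bigl(1+\frac15+\frac1{10}\Bigr)\mathcal M+2\Re\int\rho\,(V\Re\zeta)\,\overline{\dot\zeta}.
\end{align*}
By \eqref{eq:zeta}, the difference of the two integral terms equals $2\Re\int\rho(\mathsf H\zeta-V\Re\zeta)\overline f$. Let $\mathcal D=\mathcal K+\mathcal M$. Since $\frac{13}{10}<\frac75<\frac{31}{20}$, it follows that
\begin{equation}\label{eq:lyap}
\frac d{dt}\Bigl(t^{7/5}(\mathcal K-\mathcal M)\Bigr)\le-\frac1{10}t^{2/5}\mathcal D[\zeta]+2t^{7/5}\mathcal D[\zeta]^{1/2}\mathcal D[f]^{1/2}.
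\end{equation}
The left side has integral zero over $I$. By Cauchy--Schwarz,
\[
\int_It^{2/5}\mathcal D[\zeta]\,dt\le400\int_It^{12/5}\mathcal D[f]\,dt .
\]

Equation \eqref{eq:zeta} also gives
\[
\frac d{dt}\int\rho|\zeta|^2=\int\rho\bigl(e|\zeta|^2+2V\Re\zeta\,\Im\zeta+2\Re(\overline\zeta f)\bigr).
\]
Here $V$ is bounded, $\zeta(t_0)=0$, and $\int_I\|e\|_{L^\infty}dt\le1$. Therefore
\[
\sup_I\|\zeta\|_{L^2(\rho)}\lesssim\int_I\bigl(\mathcal M[\zeta]^{1/2}+\|f\|_{L^2(\rho)}\bigr)dt .
\]
By \eqref{eq:Bbounds}, $\|Bg\|_{H^1}^2$ and $\int\rho(|g|^2+|\nabla g|^2)$ are equivalent up to factors $L^C$. We conclude that
\[
\|w\|_{L^2H^1}\le L^C\|Bf\|_{L^2H^1}\le L^C\|\cL w\|_{L^2H^1}+L^{C-J}\|w\|_{L^2H^1}.
\]
The last term is absorbed when $J$ is large.
\end{proof}

\subsection{A right inverse with polynomial loss}
The coefficients of $\cV$ vary on scales no smaller than $L^{-C}$. This lets us transfer Lemma \ref{lem:H1} to other norms by conjugation.

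\begin{lemma}\label{lem:inverse}
If $J$ is large, there is a real-linear operator $\mathcal G:L^2(I;\Sigma^k)\to C(I;\Sigma^k)$ of norm at most $L^C$ such that $\cL\mathcal Gf=f$.
\end{lemma}

\begin{proof}
\emph{Step 1: an estimate in $L^2$.} For $\Lambda\ge1$ let $\Gamma=(1-\Lambda^{-2}\Delta)^{-1/2}$. It commutes with $\Delta$ and with complex conjugation, so
\[
\cL\Gamma w=\Gamma\cL w+\Gamma[\Gamma^{-1},\cV]\Gamma w .
\]
We have $|\langle\xi/\Lambda\rangle-\langle\xi'/\Lambda\rangle|\le|\xi-\xi'|/\Lambda$. Each coefficient $g$ of $\cV$ satisfies $\int\langle\xi\rangle^2|\widehat g|\,d\xi\lesssim\|g\|_{H^k}\le L^C$. By Young's inequality, $[\Gamma^{-1},\cV]$ has norm at most $L^C/\Lambda$ on $H^1$.

Apply Lemma \ref{lem:H1} to $\Gamma w$, with $\Lambda$ a sufficiently large fixed power of $L$. The commutator is absorbed, and $\|\Gamma w\|_{L^2H^1}\le L^C\|\Gamma\cL w\|_{L^2H^1}$. Since $\|g\|_{L^2}\le\|\Gamma g\|_{H^1}\le\Lambda\|g\|_{L^2}$, all test functions satisfy
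\begin{equation}\label{eq:L2}
\|w\|_{L^2(I\times\RR^d)}\le L^C\|\cL w\|_{L^2(I\times\RR^d)} .
\end{equation}

\emph{Step 2: duality.} We use the real inner product $\Re\iint f\overline g$. We can write $\cL=\partial_t+i\mathsf S$ with $\mathsf S$ symmetric. Hence $\cL^*w=i\cL(iw)$, and \eqref{eq:L2} holds for $\cL^*$ as well.

For $f\in L^2$, the functional $\cL^*w\mapsto\langle f,w\rangle$ is therefore well defined and has norm at most $L^C\|f\|_{L^2}$. Let $\mathcal G_0f$ be its Riesz representative in the closure of the set of all $\cL^*w$. Then $\mathcal G_0$ is linear, $\|\mathcal G_0\|\le L^C$, and $\cL\mathcal G_0f=f$ in the sense of distributions.

\emph{Step 3: weights and derivatives.} With a new $\Lambda\ge1$, let
\[
\mathsf x=\Lambda^{-2}v,\qquad\mathsf d=\Lambda^{-1}\nabla,\qquad\mathcal A=(1+|\mathsf x|^2-\mathsf d\cdot\mathsf d)^{k/2}.
\]
In the variable $y=\Lambda^{-1/2}v$ we have $\mathsf x=\Lambda^{-3/2}y$ and $\mathsf d=\Lambda^{-3/2}\nabla_y$. The standard estimates for the harmonic oscillator show that $\mathcal A:\Sigma^k\to L^2$ is invertible. They also give $\|\Pi w\|_{L^2}\lesssim\|\mathcal Aw\|_{L^2}$, uniformly in $\Lambda$, for each product $\Pi$ of at most $k$ components of $\mathsf x$ and $\mathsf d$. Moreover,
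\[
[\Delta,\mathsf x_j]=2\Lambda^{-1}\mathsf d_j,\qquad[\mathsf d_j,\cV]=\Lambda^{-1}\partial_j\cV,\qquad[\Delta,\mathsf d_j]=[\mathsf x_j,\cV]=0 .
\]
Thus $\mathcal C=[\mathcal A,\cL]\mathcal A^{-1}$ has norm at most $L^C/\Lambda$ on $L^2$. Choose $\Lambda$ to be a fixed power of $L$ such that $\|\mathcal C\mathcal G_0\|\le1/2$, and define
\[
w=\mathcal Gf:=\mathcal A^{-1}\mathcal G_0(1+\mathcal C\mathcal G_0)^{-1}\mathcal Af .
\]
Then $\mathcal A\cL w=(\cL+\mathcal C)\mathcal Aw=\mathcal Af$, so $\cL w=f$. Also, $\|w\|_{L^2\Sigma^k}\le L^C\|f\|_{L^2\Sigma^k}$.

Finally, $\cV$ has norm at most $L^C$ on $\Sigma^k$. So $w$ is continuous with values in $\Sigma^k$, and
\[
w(t)=\mathsf U(t,t')w(t')+\int_{t'}^t\mathsf U(t,\tau)(f-\cV w)(\tau)\,d\tau .
\]
Averaging over $t'\in I$ gives the bound in $C(I;\Sigma^k)$.
\end{proof}

\subsection{Nonlinear estimates}
\begin{proof}[Proof of Proposition \ref{prop:shadow}]
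The function $B+w$ solves \eqref{eq:b} if and only if $\cL w=-B\cE+F(w)$, where
\[
F(w)=it^{-\gamma}|B|^{2\sigma}B\,\Psi(w/B),\qquad
\Psi(\zeta)=|1+\zeta|^{2\sigma}(1+\zeta)-1-(\sigma+1)\zeta-\sigma\overline\zeta .
\]
The function $\Psi$ is smooth for $|\zeta|<1$ and vanishes to second order at zero. By \eqref{eq:Bbounds}, the Sobolev embedding, and $k/2+n+d\le k$,
\begin{align*}
\|\partial^\beta(w/B)\|_{L^\infty}&\le L^C\|w\|_{\Sigma^k}&&(|\beta|\le k/2),\\
\|v^\alpha B\,\partial^\beta(w/B)\|_{L^2}&\le L^C\|w\|_{\Sigma^k}&&(|\alpha|+|\beta|\le k).
\end{align*}
Expand $v^\alpha\partial^\beta F(w)$ by the chain rule. In each term, at most one factor $w/B$ carries more than $k/2$ derivatives. We apply the second bound to a factor of highest order and the first bound to the others. Differences are treated in the same way. This gives an exponent $C_1$ such that
\[
\|F(w)-F(\widetilde w)\|_{\Sigma^k}\le L^{C_1}\bigl(\|w\|_{\Sigma^k}+\|\widetilde w\|_{\Sigma^k}\bigr)\|w-\widetilde w\|_{\Sigma^k}
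\]
whenever both norms are at most $L^{-C_1}$.

After increasing $C_1\ge1$, the operator $\mathcal G$ has norm at most $L^{C_1}$ on $C(I;\Sigma^k)$, and $\sup_I\|B\cE\|_{\Sigma^k}\le L^{C_1-J}$. Take $J\ge4C_1+2$, and large enough for Lemma \ref{lem:inverse}. Then $w\mapsto\mathcal G(-B\cE+F(w))$ is a contraction of the ball of radius $L^{-2C_1-1}$ in $C(I;\Sigma^k)$. Its fixed point is the desired correction.
\end{proof}

\section{Failure of the linear decay rate}\label{sec:failure}
For $2<q\le\infty$ and $K\ge1$, let $\mathcal O_{q,K}$ be the set of $u_0\in L^2$ for which $D_q>K$ on some interval $[T,2T]$ with $T\ge K$. By \eqref{eq:stab}, the map $(u_0,t)\mapsto u(t)\in L^2$ is continuous. Hence $D_q(t)$ is lower semicontinuous in $(u_0,t)$, and $\mathcal O_{q,K}$ is open in $L^2$. By H\"older's inequality and conservation of mass,
\begin{equation}\label{eq:interp}
D_q\le\|u_0\|_{L^2}^{1-\alpha}D_{\widetilde q}^{\alpha}\qquad(2<q<\widetilde q\le\infty),
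\end{equation}
for some $\alpha=\alpha(q,\widetilde q)\in(0,1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We may assume $\eta\le1\le K$ and, by \eqref{eq:interp}, that $q<\infty$. Let $u_0$ be as in Theorem \ref{thm:analytic}. Fix an even $k\ge\max\{N,2(n+d)\}$, and let $J$ be given by Proposition \ref{prop:shadow}.

Let $m\ge1$. We regard $\psi^0$ as admissible of order $2^mJ$ and apply Proposition \ref{prop:step} $m$ times. This gives a family $\psi$, admissible of order $J$, with $I_q[\psi]\ge\Theta_q^mI_q[\psi^0]$. Let $b=e^\psi+w$ be the solution from Proposition \ref{prop:shadow}. For $t\in[T,3T]$, where $T=L^{3/\gamma}$, property (A2) gives $r-r_\infty=O(L^{-1/2})$. Therefore, for large $L$,
\[
\|b(t)\|_{L^q}^q\ge\tfrac12\Theta_q^mI_q[\psi^0]\qquad(T\le t\le3T).
\]
The corresponding solution of \eqref{eq:NLS} satisfies
\[
D_q(t)=\Bigl(\frac t{t+t_0}\Bigr)^{d(1/2-1/q)}\|b(t+t_0)\|_{L^q}.
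\]
If we first fix $m$ large and then take $L$ large, this exceeds $K$ on $[T,2T]$, and $T\ge K$.

By (A1), the datum of this solution is $u_0+g$, where $g(x)=t_0^{-d/2}e^{i|x|^2/(2t_0)}w(t_0,x/t_0)$. Thus $\|g\|_{\Sigma^N}\lesssim L^{-1}$. Since $\mathcal O_{q,K}$ is open and $C_c^\infty$ is dense in $\Sigma^N$, we may take $g\in C_c^\infty$.

It remains to treat the zero datum. In \eqref{eq:data} choose $n\ge\max\{d/\sigma,N+d\}$, $a_0=0$, and $t_0=t_*$. This datum has norm $O(\varepsilon)$ in $\Sigma^N$, because $t_*$ does not depend on $\varepsilon$. By the case just proved, $\mathcal O_{q,K}$ contains data of arbitrarily small $\Sigma^N$ norm. Again, they can be taken in $C_c^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
\emph{Step 1: density.} Let $u_0\in H^{0,N}$ and $q<\infty$. By (i), each neighborhood of zero in $H^{0,N}$ contains some $g\in C_c^\infty\cap\mathcal O_{q,K}$. Let $u$ and $\widetilde u$ be the solutions with data $u_0$ and $g$, and let $[T,2T]$ be an interval for $\widetilde u$ as in the definition of $\mathcal O_{q,K}$. Multiplication by $e^{i\xi\cdot x}$ preserves all weighted $L^2$ norms. It therefore suffices to show that $u_0+e^{i\xi\cdot x}g\in\mathcal O_{q,K}$ for large $|\xi|$.

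Let $u^\xi$ be the solution with this datum. The boost
\[
(G_\xi\widetilde u)(t,x)=e^{i\xi\cdot x-i|\xi|^2t/2}\,\widetilde u(t,x-t\xi)
\]
solves \eqref{eq:NLS}. The sum $u+G_\xi\widetilde u$ solves it up to an error bounded pointwise by a multiple of
\[
|u|^{2\sigma}|G_\xi\widetilde u|+|u||G_\xi\widetilde u|^{2\sigma}.
\]
For almost every $t>0$, this tends to zero in $L^{p'}$ as $|\xi|\to\infty$, since one factor is translated to infinity. By dominated convergence it tends to zero in $S'([0,2T])$. Then \eqref{eq:stab} gives $u^\xi-u-G_\xi\widetilde u\to0$ in $C([0,2T];L^2)$.

Suppose that $|\xi_j|\to\infty$, that $t_j\to t$ in $[T,2T]$, and that $D_q(t_j)\le K$ for $u^{\xi_j}$. We have $(G_{\xi_j}^{-1}u)(t_j)\rightharpoonup0$ in $L^2$. Hence $(G_{\xi_j}^{-1}u^{\xi_j})(t_j)\rightharpoonup\widetilde u(t)$. Boosts preserve $L^q$ norms, so $D_q(t)\le K$ for $\widetilde u$. This is a contradiction.

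\emph{Step 2: category.} Each set $\mathcal O_{q,K}\cap H^{0,N}$ is open and dense in $H^{0,N}$. We intersect over $K\in\mathbb N$ and $q\in\{p\}\cup\{2+1/j:j\ge1\}$. By Baire's theorem the result is a dense $G_\delta$ set. By \eqref{eq:interp}, its elements satisfy $\limsup D_q=\infty$ for every $q>2$.

\emph{Step 3: the full limit.} First let $u_0\in\Sigma^1\cap\mathcal O_{p,K}$, with the interval $[T,2T]$. Put $Y=t^\gamma(E_2-E_1)$. By \eqref{eq:pc},
\[
Y'=(2-\gamma)t^{\gamma-1}E_1\ge0,\qquad Y(1)\ge-\tfrac12\|xu_0\|_{L^2}^2 .
\]
Since $t^\gamma E_2=D_p^p/(\sigma+1)$, we have $t^\gamma E_1\ge K^p/(\sigma+1)-Y(2T)$ on $[T,2T]$. Integrate $Y'$ over this interval and put $c_0=(2-\gamma)\log2$. For all $t\ge2T$ we obtain
\begin{equation}\label{eq:permanent}
\frac{D_p(t)^p}{\sigma+1}\ge Y(2T)\ge\frac1{1+c_0}\Bigl(\frac{c_0K^p}{\sigma+1}-\frac12\|xu_0\|_{L^2}^2\Bigr).
\end{equation}

Now let $u_0\in H^{0,1}\cap\mathcal O_{p,K}$, and approximate it in $H^{0,1}$ by data $u_0^j\in\Sigma^1$. For large $j$ these lie in $\mathcal O_{p,K}$ with the same $T$. Fix $t\ge2T$. By \eqref{eq:pc} and the Gagliardo--Nirenberg inequality $E_2\lesssim E_1^{\gamma/2}$, the functions $e^{-i|x|^2/(2t)}u^j(t)$ are bounded in $H^1$. They converge in $L^2$, and hence in $L^p$. So the lower bound for $D_p(t)$ in \eqref{eq:permanent} holds for $u$.

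For data in the $G_\delta$ set, $K$ is arbitrary. Hence $D_p(t)\to\infty$. By \eqref{eq:interp}, the same is true of $D_q$ for all $q\ge p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barab} J.~E. Barab. Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation. \emph{J. Math. Phys.}, 25:3270--3273, 1984.

\bibitem{Cazenave} T.~Cazenave. \emph{Semilinear Schr\"odinger Equations}. Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CN} T.~Cazenave and I.~Naumkin. Modified scattering for the critical nonlinear Schr\"odinger equation. \emph{J. Funct. Anal.}, 274:402--432, 2018.

\bibitem{Chen} X.~Chen. Failure of fixed-profile modified scattering and generalized modified scattering for the 1D defocusing cubic NLS. arXiv:2608.02534, 2026.

\bibitem{DR} J.~Duchon and R.~Robert. Global vortex sheet solutions of Euler equations in the plane. \emph{J. Differential Equations}, 73:215--224, 1988.

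\bibitem{Friedrichs} K.~O. Friedrichs. Symmetric positive linear differential equations. \emph{Comm. Pure Appl. Math.}, 11:333--418, 1958.

\bibitem{Gerard} P.~G\'erard. Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire. \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles}, \'Ecole Polytechnique, 1992--1993.

\bibitem{GO} J.~Ginibre and T.~Ozawa. Long range scattering for nonlinear Schr\"odinger and Hartree equations in space dimension $n\ge2$. \emph{Comm. Math. Phys.}, 151:619--645, 1993.

\bibitem{GV} J.~Ginibre and G.~Velo. Long range scattering and modified wave operators for some Hartree type equations III. Gevrey spaces and low dimensions. \emph{J. Differential Equations}, 175:415--501, 2001.

\bibitem{Hani} Z.~Hani. Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations. \emph{Arch. Ration. Mech. Anal.}, 211:929--964, 2014.

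\bibitem{HKN} N.~Hayashi, E.~I. Kaikina, and P.~I. Naumkin. On the scattering theory for the cubic nonlinear Schr\"odinger and Hartree type equations in one space dimension. \emph{Hokkaido Math. J.}, 27:651--667, 1998.

\bibitem{HN} N.~Hayashi and P.~I. Naumkin. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. \emph{Amer. J. Math.}, 120:369--389, 1998.

\bibitem{IT} M.~Ifrim and D.~Tataru. Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension. \emph{Nonlinearity}, 28:2661--2675, 2015.

\bibitem{KP} J.~Kato and F.~Pusateri. A new proof of long-range scattering for critical nonlinear Schr\"odinger equations. \emph{Differential Integral Equations}, 24:923--940, 2011.

\bibitem{KM} M.~Kawamoto and H.~Mizutani. Large-data modified wave operators for the defocusing nonlinear Schr\"odinger equation in one space dimension with subcritical long-range nonlinearity. arXiv:2609.12518, 2026.

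\bibitem{LS} H.~Lindblad and A.~Soffer. Scattering and small data completeness for the critical nonlinear Schr\"odinger equation. \emph{Nonlinearity}, 19:345--353, 2006.

\bibitem{Morawetz} C.~S. Morawetz. A weak solution for a system of equations of elliptic-hyperbolic type. \emph{Comm. Pure Appl. Math.}, 11:315--331, 1958.

\bibitem{Ozawa} T.~Ozawa. Long range scattering for nonlinear Schr\"odinger equations in one space dimension. \emph{Comm. Math. Phys.}, 139:479--493, 1991.

\bibitem{PX} B.~Pausader and M.~Xie. A physical-space approach to modified scattering for the 3D Hartree equation: full-space and Robin half-space. arXiv:2610.21002, 2026.

\bibitem{SW} J.~Shen and Y.~Wu. Modified wave operators for nonlinear Schr\"odinger equations in the full subcritical long range regime. arXiv:2609.11095, 2026.

\bibitem{Tsutsumi} Y.~Tsutsumi. $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups. \emph{Funkcial. Ekvac.}, 30:115--125, 1987.

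\bibitem{YY} C.~Yang and C.~You. Asymptotic behavior of one-dimensional Hartree equations with the long-range interaction. arXiv:2609.31515, 2026.

\bibitem{Zygmund} A.~Zygmund. \emph{Trigonometric Series}, Vol.~I. Cambridge University Press, second edition, 1959.

\end{thebibliography}

\end{document}
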